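\documentclass[reqno]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[A short proof of the discrete Tanaka theorem]{A short proof of the discrete version of Tanaka's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of the two variation bounds of Bober, Carneiro, Hughes and Pierce for maximal operators on $\Z$. For the non-centered operator $\wM$, the sharp inequality
$$\Var(\wM f) \leq \Var(f)$$
is obtained by building $\wM f$ from $|f|$ one interval at a time. For the centered operator $M$, a single pointwise estimate gives their bound in the sharp form due to Madrid,
$$\Var(Mf) \leq 2\|f\|_{\ell^1(\Z)}.$$
Neither proof uses local extrema, optimal intervals or a division into cases.
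\end{abstract}

\maketitle

\section{Introduction}

A maximal function is an upper envelope of averages, and one would like to know how much of the regularity of a function is inherited by this envelope. Kinnunen \cite{Ki} showed that the Hardy-Littlewood maximal operator is bounded on $W^{1,p}(\R^n)$ for $p>1$. His argument relies on the $L^p$-bound, which fails at $p=1$, and Haj\l asz and Onninen \cite{HO} asked what happens at this endpoint.

\medskip

\noindent{\bf Question A}: Does the $W^{1,1}(\R^n)$-norm of a function control the $L^1(\R^n)$-norm of the gradient of its maximal function?

\medskip

On the real line the answer is yes. The {\it non-centered} case is a theorem of Tanaka \cite{Ta}, which Aldaz and P\'erez L\'azaro \cite{AP} sharpened by showing that this operator never increases the total variation. The {\it centered} case was settled by Kurka \cite{Ku}, with a large constant.

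\subsection{The discrete one-dimensional setting}
Write $\Z^+=\{0,1,2,\ldots\}$. The {\it centered} and {\it non-centered} maximal functions of $f:\Z\to\R$ are
\begin{equation*}
Mf(n)=\sup_{r\in\Z^+}\frac{1}{2r+1}\sum_{k=n-r}^{n+r}|f(k)|,
\qquad
\wM f(n)=\sup_{I\ni n}\frac{1}{|I|}\sum_{k\in I}|f(k)|,
\end{equation*}
where $I$ runs over the finite intervals of integers and $|I|$ is the number of points of $I$. We put
\begin{equation*}
f'(n)=f(n+1)-f(n),\qquad \Var(f)=\sum_{n\in\Z}|f'(n)|.
\end{equation*}
The discrete form of Question A was first studied by Bober, Carneiro, Hughes and Pierce \cite{BCHP}. Their analogue of Tanaka's theorem reads as follows.

\begin{theorem}\label{thm1}
Every $f:\Z\to\R$ of bounded variation satisfies
\begin{equation*}
\Var(\wM f)\leq\Var(f),
\end{equation*}
and the constant $1$ cannot be lowered.
\end{theorem}

For the last assertion, let $\delta$ be the characteristic function of $\{0\}$. Then $\wM\delta(n)=1/(|n|+1)$, so $\Var(\wM\delta)=2=\Var(\delta)$.

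The proof in \cite{BCHP}, as amended in the corrigendum, follows the continuous theory in studying the shape of $\wM f$. It shows that $\wM f=|f|$ at the local maxima of $\wM f$, arguing differently according to whether the supremum is attained. It then sums over the alternating sequence of local extrema, with further cases for the behavior of this sequence at infinity.

The proof in Section 2 needs no information about the shape of $\wM f$. We start from $|f|$ and visit the intervals one at a time, raising the current function on each interval to the level of the average of $|f|$ there. A standard inequality for the maximum and minimum of two functions shows that no step increases the variation, and $\wM f$ is the limit of the process.

That inequality, Lemma \ref{lattice} below, is the submodularity of the total variation, familiar from the theory of perimeters and from image processing (see for instance \cite{CD}, \cite{CGL}). We are not aware of an earlier proof of Theorem \ref{thm1} based on it. The nearest point of view is that of Weigt \cite{We}, who treats the superlevel sets of the non-centered maximal function as unions of balls and estimates their perimeters. In that language, our step says that a subset of $\Z$ gains no perimeter when we adjoin an interval that meets it. Like the proof in \cite{AP}, ours uses the fact that a function is at least as large as its average somewhere in the interval.

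For the centered operator, the following problem was posed in \cite{BCHP}.

\medskip

\noindent{\bf Question B}: Does Theorem \ref{thm1} remain true with $M$ in place of $\wM$?

\medskip

Temur \cite{Te} proved such a bound with a large constant, and Bilz and Weigt \cite{BW} obtained the constant $1$ for characteristic functions. As far as we know the question is open, as is its continuous counterpart (see \cite{CW}), and we do not address it here. As a step toward it, \cite[Theorem 2]{BCHP} bounds $\Var(Mf)$ by $\left(2+\frac{146}{315}\right)\|f\|_{\ell^1(\Z)}$. We prove this result with the optimal constant, which was found by Madrid \cite{Ma}.

\begin{theorem}\label{thm2}
Every $f\in\ell^1(\Z)$ satisfies
\begin{equation*}
\Var(Mf)\leq 2\,\|f\|_{\ell^1(\Z)},
\end{equation*}
and the constant $2$ cannot be lowered.
\end{theorem}

Equality holds again for $\delta$, since $M\delta(n)=1/(2|n|+1)$.

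The argument in \cite{BCHP} passes through the local extrema of $Mf$ and a combinatorial lemma on increasing sequences. Madrid instead selects an optimal radius at each point, splits $\Z$ according to the sign of $(Mf)'$, and bounds the contribution of each value of $f$ in four cases. Section 3 is a simplification of his proof. The comparison of radius $r$ at one point with radius $r+1$ at its neighbor is his, as is the telescoping series, and the estimate \eqref{pointwise} is implicit in his four cases. What we add is a derivation that treats the two neighbors symmetrically and all radii at once, so that the selection, the splitting and the cases disappear.

Both proofs are self-contained. Since $Mf$ and $\wM f$ depend only on $|f|$, and $\Var(|f|)\leq\Var(f)$, we assume in Sections 2 and 3 that $f\geq0$. Under the hypothesis of either theorem $f$ is bounded, so its maximal functions are finite.

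\section{Proof of Theorem \ref{thm1}}

We write $g\vee h$ and $g\wedge h$ for the pointwise maximum and minimum of $g$ and $h$.

\begin{lemma}\label{lattice}
For any $g,h:\Z\to\R$,
\begin{equation*}
\Var(g\vee h)+\Var(g\wedge h)\leq\Var(g)+\Var(h).
\end{equation*}
\end{lemma}

\begin{proof}
Let $u=\frac12(g+h)$ and $v=\frac12|g-h|$, so that $g\vee h=u+v$ and $g\wedge h=u-v$. By the triangle inequality, at every point,
\begin{equation*}
|u'+v'|+|u'-v'|=2\max\{|u'|,|v'|\}\leq|g'|+|h'|.
\end{equation*}
Now sum over $\Z$.
\end{proof}

List the nonempty finite intervals of $\Z$ as $I_1,I_2,\ldots$, in any order. Let $c_j$ be the average of $f$ over $I_j$, and set
\begin{equation*}
h_j=c_j\chi_{I_j},\qquad g_0=f,\qquad g_j=g_{j-1}\vee h_j.
\end{equation*}
As singletons are among the intervals, $g_j$ increases pointwise to $\wM f$.

At some point of $I_j$ we have $g_{j-1}\geq f\geq c_j$. The function $g_{j-1}\wedge h_j$ equals $c_j$ at that point and vanishes outside $I_j$, so
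\begin{equation*}
\Var(g_{j-1}\wedge h_j)\geq 2c_j=\Var(h_j).
\end{equation*}
Lemma \ref{lattice} now gives $\Var(g_j)\leq\Var(g_{j-1})$. Hence, by Fatou's lemma,
\begin{equation*}
\Var(\wM f)\leq\liminf_{j\to\infty}\Var(g_j)\leq\Var(f),
\end{equation*}
which proves Theorem \ref{thm1}. \qed

\section{Proof of Theorem \ref{thm2}}

The numbers
\begin{equation*}
w_r=\frac{1}{2r+1}-\frac{1}{2r+3}=\frac{2}{(2r+1)(2r+3)},\qquad r\in\Z^+,
\end{equation*}
are positive and decreasing, and their sum is $1$. We claim that, for every $n\in\Z$,
\begin{equation}\label{pointwise}
|Mf(n+1)-Mf(n)|\leq\sum_{j=0}^{\infty}w_j\big(f(n-j)+f(n+1+j)\big).
\end{equation}
Let $x,y$ be the points $n,n+1$ in either order, and let $r\in\Z^+$. The interval $I=[x-r,x+r]$ lies in both $[y-r-1,y+r+1]$ and $[n-r,n+1+r]$. Therefore
\begin{equation}\label{split}
\begin{split}
\frac{1}{2r+1}\sum_{k\in I}f(k)&=\frac{1}{2r+3}\sum_{k\in I}f(k)+w_r\sum_{k\in I}f(k)\\
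&\leq Mf(y)+\sum_{j=0}^{\infty}w_j\big(f(n-j)+f(n+1+j)\big),
\end{split}
\end{equation}
because $w_r\leq w_j$ for $j\leq r$. The supremum of the left side over $r$ is $Mf(x)$, and \eqref{pointwise} follows. Summing \eqref{pointwise} over $n$ gives
\begin{equation*}
\Var(Mf)\leq 2\,\|f\|_{\ell^1(\Z)}\sum_{j=0}^{\infty}w_j=2\,\|f\|_{\ell^1(\Z)},
\end{equation*}
which proves Theorem \ref{thm2}. \qed

\section*{Remarks}

The only property of the averages used in Section 2 is that $0\leq c_j\leq\max_{I_j}|f|$. Thus, for any family $\mathcal{I}$ of nonempty finite intervals and any numbers $0\leq c_I\leq\max_I|f|$, the same proof gives
\begin{equation*}
\Var\Big(|f|\vee\sup_{I\in\mathcal{I}}c_I\chi_I\Big)\leq\Var(f).
\end{equation*}
When $\mathcal{I}$ contains the singletons, this covers the non-centered operators formed with intervals of bounded length or of odd length, and those formed with averages against a positive weight on $\Z$.

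Section 3 also recovers Madrid's observation \cite{Ma} that equality in Theorem \ref{thm2} forces $f$ to be supported on at most one point. Suppose that $f\geq0$ is positive at two points $p<q$, and take $n=q$ in \eqref{split}. The right side exceeds the left by at least $w_{q-p}f(p)$ if $r=0$, since then $p\notin I$, and by at least $(w_0-w_1)f(q)$ if $r\geq1$. These amounts are positive and independent of $r$ and $x$, so \eqref{pointwise} is strict at $n=q$.

\end{document}
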